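\documentclass[12pt]{article}
\usepackage{a4,amsmath,amsthm,amssymb,bbm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}
\newtheorem{cor}[thm]{COROLLARY}
\newtheorem{lem}[thm]{LEMMA}
\newtheorem{define}[thm]{DEFINITION}
\newtheorem{proposition}[thm]{PROPOSITION}
\newcommand{\C}{{\mathbb C}}
\newcommand{\one}{{\mathbbm 1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{{\rm id}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Rr}{{\mathcal R}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\eps}{\varepsilon}

\title{\bf The structures of state space on all time scales of a Quantum Dynamical Semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baumgartner and Narnhofer showed that a quantum dynamical semigroup on a finite dimensional Hilbert space splits this space, in the limit of infinite time, into a decaying part and sectors with noiseless factors. We prove that splittings of the same kind govern the evolution at almost all finite times, for every semigroup. In dimension $N$ the evolution is within $\eps$ of an exactly split one, except in at most $2N-2$ time windows, each with endpoint ratio $(N/\eps)^{O(1)}$. The number $2N-2$ is optimal. The windows lie at the relaxation times, so the up to $N^2-1$ relaxation rates form at most $2N-2$ clusters. The basic estimate depends only on the amount of surviving information. It therefore holds in infinite dimension too, where it gives a necessary and sufficient condition for uniform approach to a splitting with finitely many noiseless degrees of freedom.
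\\[2ex]
Keywords: open system, semigroup, metastability, noiseless subsystem, relaxation time
\end{abstract}

\section{Introduction}

An open system forgets part of its initial state and keeps the rest. For a semigroup of channels in finite dimension, Baumgartner and Narnhofer \cite{BN} determined what is kept forever. One subspace is emptied. Its complement is a sum of sectors $\C^{m}\otimes\V$, and in each sector a stationary state is arbitrary on the first factor and fixed on the second. They related this picture to Decay, Dissipation, Dephasing, Decoherence and Oscillation.

That theorem makes no statement about any finite time. The limit may be reached arbitrarily late. For a generic semigroup it consists of a single state, although the system may pass through long regimes in which it stores much classical and quantum information.

We show that the structure of \cite{BN} does not need the limit. Every semigroup runs through a sequence of splittings, each smaller than the one before, and the transitions occupy only a controlled part of the logarithmic time axis. No gap, small parameter, detailed balance or faithful stationary state is assumed. The asymptotic theorem describes the last member of the sequence.

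The proof rests on two facts. Information which can be stored fairly well for some time can be stored almost perfectly for a somewhat shorter time. And if the stored information does not account for the whole evolution, then one more unit can be stored, again for a somewhat shorter time. In dimension $N$ this can happen at most $2N-2$ times.

\section{The setting of metastability in physics}

The asymptotic theory is well developed. The structure of the oscillating part is described in \cite{WP,BNPV,AFK}. Carbone and Pautrat \cite{CP} extended the decomposition of stationary states to infinite dimension. Szehr, Reeb and Wolf \cite{SRW} bounded the speed of convergence in terms of the spectrum.

For classical Markov chains, the succession of long-lived regimes is the subject of the theories of Freidlin and Wentzell \cite{FW} and of Coderch, Willsky, Sastry and Castanon \cite{CWSC}. These treat families of chains as a small parameter tends to zero. For quantum systems, Macieszczak, Gu\c{t}\u{a}, Lesanovsky and Garrahan \cite{MGLG} derived the block form of metastable states by perturbation theory around a fixed generator. They conjectured that it also appears beyond that setting.

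The closest non-perturbative result is due to Kitaev \cite{K}. A channel $\Phi$ for which $\|\Phi^2-\Phi\|_\diamond$ is small factors approximately through a $C^*$-algebra, with errors independent of the dimension. Li, Lin and Ragone \cite{LLR} develop reduced models for metastable dynamics. They also show that such a channel need not be close to an exactly idempotent one when there are many slow modes. These results start from a regime which is assumed to be nearly stationary. Our question is how often such regimes must occur. As far as we know, no bound of the kind proved here has been available.

Several ingredients are borrowed. The transmission of algebras through channels is the language of operator algebra error correction; see \cite{BNPV,SS}. We use the recovery map of Accardi, Cecchini and Petz \cite{AC,P}, with a quadratic error estimate of the type found in \cite{CS}. The number $2N-2$ is the maximal length of a chain of unital $*$-subalgebras of the $N\times N$ matrices, and it was used in this way for multiplicative domains by Jaques and Rahaman \cite{JR}. The overall scheme is an increment argument, as in regularity lemmas. Apart from textbook facts, the only result used without proof is the uniform ergodic theorem, and it enters only in Corollary \ref{limit}.

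\section{Setup and results}

The Hilbert space $\Hh$ is separable, of dimension $2\le N\le\infty$. A channel is a completely positive trace preserving map, and $\Phi^\dag$ denotes its dual. We consider a semigroup of channels $\TT^t$ with $\TT^0=\id$. Either $t\in{\mathbb Z}_+$, or $t\in{\mathbb R}_+$ and the semigroup is strongly continuous. A \emph{time} is an element of the set in question. For maps on states $\|\cdot\|$ is the norm induced by the trace norm, and $\|\cdot\|_\diamond$ is the diamond norm.

An \emph{algebra} is a block diagonal algebra $\B=\bigoplus_{\ell=1}^L M_{m_\ell}$ on $\C^n$, $n=\sum m_\ell$, with its matrix trace. Its \textbf{size} is
\[
\nu=\sum_\ell(2m_\ell-1)\ \ge\ n .
\]
The size grows by one if a one-dimensional block is added, or if two blocks are merged. Automorphisms of $\B$ act unitarily inside the blocks and may permute equal blocks.

\begin{define}\textbf{Splittings:}
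A splitting with algebra $\B$ consists of an orthogonal decomposition
\[
\Hh=\D\oplus\Rr,\qquad \Rr=\bigoplus_\ell\C^{m_\ell}\otimes\V_\ell ,
\]
of states $\tau_\ell$ on $\V_\ell$, and of a channel $D_0$ from operators on $\D$ to $\B$. With $P_\ell$ the projectors onto the sectors, its encoding and decoding are
\[
E(b)=\bigoplus_\ell b_\ell\otimes\tau_\ell,\qquad
D(\rho)=\bigoplus_\ell\Tr_{\V_\ell}(P_\ell\rho P_\ell)+D_0(P_\D\rho P_\D).
\]
Thus $DE=\id$. A channel $E\alpha D$, with $\alpha$ an automorphism of $\B$, is called \textbf{split}.
\end{define}

A split channel empties $\D$, removes all coherence between the sectors, and resets each $\V_\ell$ to $\tau_\ell$. What remains moves reversibly.

\begin{define}\textbf{Storage times:}
Channels $E$, from $\B$ to the system, and $D$, from the system to $\B$, \textbf{store} $\B$ for time $t$ with error $\delta$ if $\|D\TT^tE-\id\|_\diamond\le\delta$. Put $\delta_\nu=1/(32\nu^2)$. For $\nu\le2N-1$ let $t_\nu$ be the supremum of the times for which some algebra of size $\nu$ is stored with error $\delta_\nu$. In discrete time the value $0$ is replaced by $1$. For finite $N$ put $t_{2N}=0$.
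\end{define}

We shall see that $\infty=t_1\ge t_2\ge\dots$, and that $t_\nu>0$ for $\nu\le 2N-1$.

\begin{thm}\textbf{Splitting on every time scale:}\label{main}
There is a universal constant $C$ such that the following holds for every semigroup. Let $0<\eps\le\frac12$, $1\le\nu\le2N-1$ and $M=(\nu/\eps)^C$. If the interval
\[
I_\nu=\bigl(M\,t_{\nu+1},\ t_\nu/M\bigr)
\]
contains a time, then there are one splitting, with an algebra of size $\nu$, and automorphisms $\alpha_t$ such that
\[
\|\TT^t-E\alpha_tD\|\le\eps\qquad\text{for all times }t\in I_\nu .
\]
In continuous time the $\alpha_t$ do not permute the sectors.
\end{thm}

The proof is in Subsection \ref{assemble}. The factor $M$ does not depend on $N$. For finite $N$ we may replace $\eps$ by $\eps/N$ and use $\|\cdot\|_\diamond\le N\|\cdot\|$. This gives the following statement.

\medskip\noindent
\emph{Outside the at most $2N-2$ windows $[t_\nu/M,\,Mt_\nu]$ with $t_\nu<\infty$, where now $M=(N/\eps)^{C}$ with a larger $C$, the channel $\TT^t$ is within $\eps$ of a split channel in diamond norm. The splitting is constant between consecutive windows.}
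\medskip

The last interval gives back the asymptotic structure of \cite{BN}. Finite dimension is replaced by a quantum version of Doeblin's condition.

\begin{cor}\textbf{The limit of infinite time:}\label{limit}
The following are equivalent, and both hold if $N<\infty$.
\begin{enumerate}
\item For some $k$ and some time $t$, the algebra $\C^k$ of $k$ classical messages is not stored for time $t$ with error $\delta_k$.
\item There are a splitting and automorphisms $\alpha_t$ with $\|\TT^t-E\alpha_tD\|\to0$ as $t\to\infty$.
\end{enumerate}
In this case there is an orthogonal family of subspaces $\C^{k_j}\otimes{\mathcal W}_j$, with states $\omega_j$ on ${\mathcal W}_j$, such that the stationary states are exactly the $\bigoplus_j\sigma_j\otimes\omega_j$ with $\sigma_j\ge0$ and $\sum_j\Tr\sigma_j=1$.
\end{cor}

In finite dimension the windows can be read off from the spectrum. The \textbf{relaxation times} are the numbers $1/|{\rm Re}\,\lambda|$ for the eigenvalues $\lambda$ of the generator. In discrete time they are the numbers $\max\{1,\,1/|\log|\lambda||\}$ for the eigenvalues of $\TT^1$.

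\begin{thm}\textbf{Relaxation times:}\label{spectral}
Let $N<\infty$. With a universal $C$, each finite positive $t_\nu$ is within a factor $N^C$ of a relaxation time, and each finite relaxation time is within a factor $N^C$ of some $t_\nu$. Hence:
\begin{enumerate}
\item The finite relaxation times lie in at most $2N-2$ intervals with endpoint ratio $N^{2C}$.
\item Suppose that no point of an interval is within a factor $(N/\eps)^C$ of a finite relaxation time. Then one splitting describes $\TT^t$ on this interval, up to $\eps$ in diamond norm.
\end{enumerate}
\end{thm}

So the block form proposed in \cite{MGLG} holds, with Oscillation included, whenever the separation of rates exceeds a fixed power of the dimension.

\begin{thm}\textbf{Optimality:}\label{optimal}
\begin{enumerate}
\item Let $N<\infty$. Any $2N-2$ positive numbers $\theta_k$, at least $1$ in discrete time, occur as relaxation times of one semigroup. For $10\eps\theta_k\le t\le\theta_k$ its channel $\TT^t$ is further than $\eps$ from every split channel.
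\item For large $N$ there is a semigroup whose only finite relaxation times are $1$ and $2$, while $\TT^{N/2}$ is further than $1/10$ from every split channel.
\end{enumerate}
\end{thm}

Thus $2N-2$ cannot be lowered, and the factor in Theorem \ref{spectral}.2 must grow at least linearly in $N$ and in $1/\eps$. Measure the exceptional times with $dt/t$. Their total measure is $O(N\log(N/\eps))$, and it can be as large as $(2N-2)\log(1/(10\eps))$. The two bounds agree up to a constant factor for $\eps\le1/(20N)$.

\section{Details and proofs concerning stored algebras}

\subsection{Conventions and elementary facts}

In this section $\nu$ is the size of the algebra $\B$ under discussion. The symbol $[\delta]$ denotes a quantity bounded by $(2\nu)^C\delta^c$, with universal $C,c>0$ which may change from one occurrence to the next. We write $A\approx B$ if the distance is at most $[\delta]$. Distances are taken in trace norm for states, and in operator norm for observables and for maps between Hilbert spaces. Elements $b,b'\in\B$ have norm at most one, and $\delta$ is tacitly below $(2\nu)^{-C}$ with $C$ as large as needed.

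Every argument has a bounded number of steps, and its sums have at most a power of $\nu$ terms. The norms of maps on $\B$ agree up to powers of $\nu$. Nothing depends on $N$. We write $e_i$ for the basis of $\C^n$ and $e_{ik}$ for the matrix units, and we omit identities on auxiliary spaces.

Two standard facts are used repeatedly. The first is the gentle measurement lemma: if $\sigma\ge0$, $\Tr\sigma\le\nu$, $0\le y\le\one$ and $\Tr y\sigma\approx0$, then $(\one-y)^{1/2}\sigma(\one-y)^{1/2}\approx\sigma$. For the second, let $\Delta$ be a unital completely positive map on $\B$, $I$ an isometry, and $\pi$ a unital representation of $\B$. Then
\begin{equation}\label{rigid}
I^\dag\Delta(b)I\approx\pi(b)\ \text{ for all }b\qquad\Longrightarrow\qquad\Delta(b)I\approx I\pi(b)\ \text{ for all }b .
\end{equation}
Indeed, for a unitary $b$ and a unit vector $\xi$,
\[
\|\Delta(b)I\xi-I\pi(b)\xi\|^2\le2-2\,{\rm Re}\langle\pi(b)\xi,I^\dag\Delta(b)I\xi\rangle,
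\]
and every $b$ is a bounded combination of four unitaries.

An algebra which is stored for some time is stored for all shorter times, since the remaining evolution can be absorbed into $D$. An algebra of size $\nu+1$ gives one of size $\nu$, stored with the same error: split one dimension off a block, or drop a one-dimensional block. So $t_{\nu+1}\le t_\nu$. Positivity of $t_\nu$ in continuous time follows from strong continuity.

If $\B$ is stored with error $\delta_\nu$, then
\[
n(1-\delta_\nu)\le\sum_i\Tr D^\dag(e_{ii})\,\TT^tE(e_{ii})\le N ,
\]
so $n\le N$. Hence the size is at most $2N-1$, with equality only for $\B=M_N$.

\begin{lem}\textbf{Recognizing stored algebras.}\label{codes}
\begin{enumerate}
\item Let $\tilde E$ and $\Gamma$ be completely positive maps on $\B$, with values in the trace class and in the bounded operators respectively. Suppose $\Gamma(\one)\le\one$, $\Tr\tilde E(b')\approx\Tr b'$ and $\Tr\Gamma(b)\TT^u\tilde E(b')\approx\Tr bb'$. Then $\B$ is stored for time $u$ with error $[\delta]$.
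\item Let $E,D$ store $\B$ for time $u$ with error $[\delta]$. Let $\sigma$ be a state and $0\le y\le\one$, with $\Tr y\TT^u\sigma\approx1$ and $\Tr y\TT^uE(\one)\approx0$. Then $\B\oplus\C$ is stored for time $u$ with error $[\delta]$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We have $g=\tilde E^\dag(\one)\approx\one$. Encode with $\tilde E(g^{-1/2}\cdot g^{-1/2})$. Decode with the dual of $\Gamma(b)+\varphi(b)(\one-\Gamma(\one))$, where $\varphi$ is any state of $\B$. The added term is negligible, since $\Tr(\one-\Gamma(\one))\TT^u\tilde E(\one)\approx0$.

(2) Encode $b\oplus z$ as $E(b)+z\sigma$. Decode with the dual of $b\oplus z\mapsto(\one-y)^{1/2}D^\dag(b)(\one-y)^{1/2}+zy$, and use the gentle measurement lemma.
\end{proof}

\subsection{From approximate to exact splittings}

For the block $\ell$ let $\Omega_\ell=m_\ell^{-1}\sum e_{ik}\otimes e_{ik}$ be the projector onto the maximally entangled vector $|\Omega_\ell\rangle$. Let $\Delta$ be a unital completely positive map from $\B$ to the bounded operators. Let $F$ be a completely positive map from $\B$ to the trace class. On $\C^{m_\ell}\otimes\Hh$ put
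\[
h_\ell=(\id\otimes\Delta)(\Omega_\ell),\qquad\omega_\ell=(\id\otimes F)(\Omega_\ell).
\]
Then $0\le h_\ell\le\one$. We consider only maps $F$ for which the $\omega_\ell$ are states, as is the case for channels. If $F$ and $D$ are channels and $\Delta=D^\dag$, then
\begin{equation}\label{fid}
\Tr\omega_\ell h_\ell\ge1-\|DF-\id\|_\diamond .
\end{equation}
Write $v\in\C^{m_\ell}\otimes\Hh$ as $m_\ell^{-1/2}\sum_ie_i\otimes A_ve_i$ and define $S_\ell(\psi\otimes v)=A_v\psi$. Then $\|S_\ell\|\le m_\ell$, and
\begin{equation}\label{choi}
F(b)=\sum_\ell S_\ell(b_\ell\otimes\omega_\ell)S_\ell^\dag .
\end{equation}

\begin{lem}\textbf{Well decoded vectors form a subsystem.}\label{top}
Let $0\le\beta\le2\delta_\nu$, and let $\V_\ell$ be the spectral subspace of $h_\ell$ for $[1-\beta,1]$. Let $S:\bigoplus_\ell\C^{m_\ell}\otimes\V_\ell\to\Hh$ act as $S_\ell$ on the $\ell$-th summand.
\begin{enumerate}
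\item $\|S^\dag\Delta(b)S-b\otimes\one\|\le3\nu\sqrt\beta$. In particular $S^\dag S\ge\frac14$.
\item If each $\omega_\ell$ has weight at most $\delta$ outside $\V_\ell$, then $F(b)\approx S(\bigoplus b_\ell\otimes\tau_\ell)S^\dag$ with states $\tau_\ell$ on $\V_\ell$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\Delta(b)=V^\dag(b\otimes\one)V$ with an isometry $V:\Hh\to\bigoplus\C^{m_\ell}\otimes\K_\ell$. Define $B_\ell:\V_\ell\to\K_\ell$ by
\[
(\Omega_\ell\otimes\one)(\one\otimes V)v=|\Omega_\ell\rangle\otimes B_\ell v .
\]
Then $B_\ell^\dag B_\ell$ is the restriction of $h_\ell$ to $\V_\ell$. Consequently
\[
m_\ell^{-1}\sum_i\|VA_ve_i-e_i\otimes B_\ell v\|^2=\|v\|^2-\langle v,h_\ell v\rangle\le\beta\|v\|^2 .
\]
Let $B=\bigoplus\one\otimes B_\ell$ and $\zeta=\sum_{i=1}^n e_i\otimes v_i$. We get
\[
\|(VS-B)\zeta\|\le\sqrt{n\beta}\,\sum_i\|v_i\|\le x\|\zeta\|,\qquad x=\nu\sqrt\beta\le\tfrac14 .
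\]
Since $B$ intertwines the actions of $\B$ and $1-\beta\le B^\dag B\le1$, the norm in (1) is at most $2x+x^2+\beta\le3x$.

For (2), let $\tau_\ell$ be the normalized compression of $\omega_\ell$ to $\V_\ell$. Apply the gentle measurement lemma to (\ref{choi}).
\end{proof}

\begin{lem}\textbf{Exact splittings.}\label{round}
If $\|DE-\id\|_\diamond\le\delta$, there is a splitting whose encoding and decoding satisfy $E'\approx E$ and $D'\approx D$. The value $\delta=0$ is allowed.
\end{lem}
\begin{proof}
Use Lemma \ref{top} with $F=E$, $\Delta=D^\dag$ and $\beta=\sqrt\delta$. By (\ref{fid}), each $\omega_\ell$ has weight at most $\sqrt\delta$ outside $\V_\ell$. The isometry $J=S(S^\dag S)^{-1/2}\approx S$ identifies $\bigoplus\C^{m_\ell}\otimes\V_\ell$ with a subspace $\Rr$. Put $\D=\Rr^\perp$ and $E'(b)=J(\bigoplus b_\ell\otimes\tau_\ell)J^\dag$. Then $E'\approx E$.

By (\ref{rigid}) we have $\Delta(b)J\approx J(b\otimes\one)$. Together with the adjoint relation this gives
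\[
\Delta(b)\approx J(b\otimes\one)J^\dag+P_\D\Delta(b)P_\D .
\]
The right hand side is the dual of a decoding $D'$ of the required form.
\end{proof}

\begin{lem}\textbf{Almost reversible channels.}\label{auto}
Let $A,\Lambda,B$ be channels on $\B$ with $A\Lambda B\approx\id$. Then $\Lambda\approx\alpha$ for an automorphism $\alpha$.
\end{lem}
\begin{proof}
First let $B=\id$. Apply Lemma \ref{round} on the Hilbert space $\C^n$. The encoding is $\Lambda$, and the decoding is the projection onto the diagonal blocks followed by $A$. Counting dimensions gives $\dim\V_\ell=1$ and $\D=\{0\}$. So $\Lambda(b)\approx UbU^\dag$ with a unitary $U$ on $\C^n$.

Let $z_\ell$ be the minimal central projectors of $\B$. They commute with $\Lambda(b)$, so $U^\dag z_\ell U$ commutes with $\B$ up to $[\delta]$. Averaging over the unitary group of $\B$ shows that it is close to a central element, and therefore to a central projector $z_\ell'$ of the same rank. The $L$ nonzero projectors $z'_\ell$ are mutually orthogonal, so they are a permutation of the $z_\ell$. The unitary polar part of $\sum z_\ell Uz'_\ell\approx U$ implements the required automorphism.

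In general this case shows first that $B$ is close to an automorphism $\beta$. Applied again, it shows that $\Lambda\beta$ is close to an automorphism.
\end{proof}

\subsection{Reducing the error by shortening the time}

Let $\Phi$ be a channel, $\sigma\ge0$ of trace class, and $\sigma'=\Phi(\sigma)$. For bounded operators put
\[
\langle c,d\rangle_\sigma=\Tr c^\dag\sigma^{1/2}d\,\sigma^{1/2},\qquad\text{so that}\quad\|c\|_\sigma^2\le\|c\|^2\Tr\sigma .
\]
An operator between $0$ and $\sigma'$ can be written in exactly one way as $\sigma'^{1/2}c'\sigma'^{1/2}$, with $0\le c'\le\one$ supported on the closed range of $\sigma'$. Hence
\[
\Phi(\sigma^{1/2}c\,\sigma^{1/2})=\sigma'^{1/2}\Phi^\sharp(c)\,\sigma'^{1/2}
\]
defines a completely positive contraction $\Phi^\sharp$, the Petz dual.

\begin{lem}\textbf{Recovery.}\label{petz}
$\|\Phi^\sharp c\|_{\sigma'}\le\|c\|_\sigma$, and
\[
\|\sigma^{1/2}(\Phi^\dag\Phi^\sharp c-c)\,\sigma^{1/2}\|_1^2\le\bigl(\|c\|_\sigma^2-\|\Phi^\sharp c\|_{\sigma'}^2\bigr)\Tr\sigma .
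\]
\end{lem}
\begin{proof}
We have $\langle d,\Phi^\sharp c\rangle_{\sigma'}=\langle\Phi^\dag d,c\rangle_\sigma$. So $A=\Phi^\dag\Phi^\sharp$ is symmetric for $\langle\cdot,\cdot\rangle_\sigma$. It is also a contraction in operator norm. For $\|c\|_\sigma=1$ the Schwarz inequality gives $\|Ac\|_\sigma\le\|A^{2^k}c\|_\sigma^{2^{-k}}$, and the right hand side has upper limit at most $1$.

Thus $A$, $\Phi^\sharp$ and $\Phi^\dag$ contract the weighted seminorms, and
\[
\|Ac-c\|_\sigma^2=\|Ac\|_\sigma^2-2\|\Phi^\sharp c\|_{\sigma'}^2+\|c\|_\sigma^2\le\|c\|_\sigma^2-\|\Phi^\sharp c\|_{\sigma'}^2 .
\]
Finally, $\|\sigma^{1/2}z\,\sigma^{1/2}\|_1=\sup_{\|d\|\le1}|\langle d,z\rangle_\sigma|\le\|z\|_\sigma(\Tr\sigma)^{1/2}$.
\end{proof}

\begin{proposition}\textbf{Error reduction.}\label{reduce}
Let $K$ be a positive integer and $u$ a time. If $\B$ is stored for time $K^2u$ with error $\delta_\nu$, then it is stored for time $u$ with error $[1/K]$.
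\end{proposition}
\begin{proof}
Put $\delta=1/K$ and let $D$ be the given decoding.

\emph{Choice of the input.} Let $h_\ell(r)$ belong to $\Delta=\TT^{r\dag}D^\dag$, and put $\lambda_\ell(r)=\|h_\ell(r)\|$. These numbers do not increase with $r$. By (\ref{fid}) they lie in $[1-\delta_\nu,1]$ for $r\le K^2u$. So there is an $r\in\{Ku,2Ku,\dots,K^2u\}$ with
\[
\lambda_\ell(r-Ku)-\lambda_\ell(r)\le\delta\qquad\text{for all }\ell .
\]
Choose states $\omega_\ell$ with $\Tr\omega_\ell h_\ell(r)\ge\lambda_\ell(r)-\delta$. Define $F$ by (\ref{choi}), and put $F_j=\TT^{ju}F$ for $0\le j\le K$.

In the state $(\id\otimes F_j)(\Omega_\ell)$, the positive operator $\lambda_\ell(r-ju)-h_\ell(r-ju)$ has expectation at most $2\delta$. Outside the spectral subspace of $h_\ell(r-ju)$ for $[1-2\delta_\nu,1]$ it is at least $\delta_\nu$. So the weight outside this subspace is at most $2\delta/\delta_\nu\le[\delta]$.

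Apply Lemma \ref{top} to $F_j$ with $\beta=2\delta_\nu$. Put
\[
Y=S(S^\dag S)^{-1},\qquad\Theta_j(b')=Y(b'\otimes\one)Y^\dag .
\]
Then $\|Y\|\le2$ and $Y^\dag S=\one$. So $\Theta_j$ is completely positive with norm at most $4$, and
\begin{equation}\label{filter}
\Tr\Theta_j(b')F_j(b)\approx\Tr b'b .
\end{equation}
The error here is $[\delta]$, which may be far below $\delta_\nu$. But $\Theta_j$ need not be a contraction, so it is not yet a decoding. We use it to encode instead.

\emph{Choice of the interval.} Let $\sigma_j=F_j(\one)$, which has trace $n$. Write $F_j(b)=\sigma_j^{1/2}\Gamma_j(b)\sigma_j^{1/2}$, with $\Gamma_j$ completely positive, supported on the closed range of $\sigma_j$, and $\Gamma_j(\one)\le\one$. Then $\Gamma_{j+1}=(\TT^u)^\sharp\Gamma_j$, the dual being taken with respect to $\sigma_j$.

The sum of $\|\Gamma_j(b)\|^2_{\sigma_j}$ over the matrix units $b$ of $\B$ is at most $\nu^3$. By Lemma \ref{petz} none of its terms increases with $j$. So for some $j<K$ each term drops by at most $\nu^3\delta$, and the same lemma gives
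\begin{equation}\label{rec}
\sigma_j^{1/2}\,\TT^{u\dag}(\Gamma_{j+1}(b))\,\sigma_j^{1/2}\approx F_j(b).
\end{equation}
Put $\tilde E(b')=\sigma_j^{1/2}\Theta_j(b')\sigma_j^{1/2}$. By (\ref{filter}) and (\ref{rec}),
\[
\Tr\tilde E(b')\approx\Tr b',\qquad
\Tr\Gamma_{j+1}(b)\TT^u\tilde E(b')\approx\Tr\Theta_j(b')F_j(b)\approx\Tr b'b .
\]
Lemma \ref{codes}.1 finishes the proof.
\end{proof}

\subsection{Decay, Dissipation and Decoherence}

\begin{proposition}\textbf{A maximal stored algebra carries the whole evolution.}\label{exhaust}
Let $K\ge1/\delta$ be an integer, $u$ a time, and $s=3Ku$. Let $E,D$ store $\B$ for time $s$ with error $\delta$. Suppose that no algebra of size $\nu+1$ is stored for time $u$ with error $\delta_{\nu+1}$. Then
\[
\TT^s\approx\TT^sED\,\TT^s .
\]
\end{proposition}
\begin{proof}
For times $r\le s$ put $E_r=\TT^rE$, $D_r=D\TT^{s-r}$ and $\Delta_r=D_r^\dag$. Then $D_rE_r\approx\id$, and Lemma \ref{round} gives a splitting for each $r$. Let $\pi_r(b)=b\otimes\one$ be the action of $\B$ on its subspace $\Rr_r$, extended by zero, and let $R_r=\pi_r(\one)$. We have
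\[
\Delta_r(b)R_r\approx\pi_r(b),\qquad\Tr(\one-R_r)E_r(\one)\approx0 .
\]
For $r\le r'$ let $W$ be a Stinespring isometry of $\TT^{r'-r}$. Since $W^\dag\Delta_{r'}(b)W=\Delta_r(b)$, relation (\ref{rigid}) gives $\Delta_{r'}(b)WR_r\approx W\pi_r(b)$. So for $Y=R_rYR_r$ with $\|Y\|_1\le1$,
\begin{equation}\label{cov}
\TT^{r'-r}\bigl(\pi_r(b)Y\pi_r(b')\bigr)\approx\Delta_{r'}(b)\,\TT^{r'-r}(Y)\,\Delta_{r'}(b').
\end{equation}

\emph{Step 1: Decay.} We claim that for $Ku\le r\le s$ and $\|X\|_1\le1$,
\begin{equation}\label{decay}
\TT^{Ku}(X)\approx R_r\TT^{Ku}(X)R_r .
\end{equation}
It suffices to show $x:=\Tr(\one-R_r)\TT^{Ku}\rho\le[\delta]$ for every state $\rho$. Let $\delta\le\eta\le[\delta]$ bound $\Tr(\one-R_r)E_r(\one)$. For $0\le j\le K$ put $r_j=r-(K-j)u$ and
\[
X_j=\TT^{ju}\rho-\eta^{-1/2}E_{r_j}(\one),\qquad p_j=\Tr(X_j)_+ .
\]
Since $X_{j+1}=\TT^uX_j$, we have $1\ge p_0\ge\dots\ge p_K\ge x-\eta^{1/2}$. Choose $j$ with $p_j-p_{j+1}\le\delta$; we may assume $p_j>0$.

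Let $P$ be the support projector of $(X_{j+1})_+$, and let $\sigma=(X_j)_+/p_j$. From $\Tr PX_{j+1}=p_{j+1}\ge0$ we get
\[
\Tr P\,\TT^uE_{r_j}(\one)\le\eta^{1/2},\qquad\Tr P\,\TT^u\sigma\ge1-\delta/p_j .
\]
The pair $E_{r_j},D_{r_{j+1}}$ stores $\B$ for time $u$. By Lemma \ref{codes}.2, the algebra $\B\oplus\C$ is stored for time $u$ with error $[\eta^{1/2}+\delta/p_j]$. This error must exceed $\delta_{\nu+1}$. Hence $p_j\le[\delta]$, and so $x\le[\delta]$.

\emph{Step 2: Corners.} Put $r=Ku$. Let $o$ and $o'$ be the first indices of the blocks $\ell$ and $\ell'$. Consider
\[
Y=\pi_r(e_{oo})\,Y\,\pi_r(e_{o'o'}),\qquad\|Y\|_1\le1,\qquad\Tr Y=0 .
\]
We claim that
\begin{equation}\label{corner}
\TT^{2Ku}(Y)\approx0 .
\end{equation}
If $\ell=\ell'$ we may assume that $Y$ is self-adjoint. The norms of $Y_j=\TT^{(K+j)u}Y$ do not increase. Choose $j<K$ with $\|Y_j\|_1-\|Y_{j+1}\|_1\le\delta$, and put $r_1=(2K+j)u$ and $r_2=r_1+u$. Write $\pi=\pi_{r_1}$, and let $\V_1,\dots,\V_L$ belong to the splitting at $r_1$.

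By (\ref{cov}), $Y_j\approx\Delta_{r_1}(e_{oo})Y_j\Delta_{r_1}(e_{o'o'})$. By (\ref{decay}), $Y_j\approx R_{r_1}Y_jR_{r_1}$. Therefore
\[
Y_j\approx Y':=\pi(e_{oo})Y_j\pi(e_{o'o'}).
\]
So for some $\delta\le\eta\le[\delta]$ we have $\|\TT^uY'\|_1\ge\|Y'\|_1-\eta$ and $|\Tr Y'|\le\eta$. Assuming $Y'\ne0$, put $Z=Y'/\|Y'\|_1$ and $\kappa=\eta/\|Y'\|_1\ge\delta$.

In the next two paragraphs we show that, if $\kappa\le(2\nu)^{-C}$, an algebra of size $\nu+1$ is stored for time $u$ with error $[\kappa]$. For large $C$ this contradicts the hypothesis. So $\|Y'\|_1\le[\delta]$, and (\ref{corner}) follows. In these two paragraphs $\approx$ refers to $\kappa$.

\emph{Dissipation, $\ell=\ell'$.} The positive and negative parts $Z_\pm$ have traces $\approx\frac12$. Their normalizations have the form $\sigma_\pm=e_{oo}\otimes\tau_\pm$. Let $P$ be the support projector of $(\TT^uZ)_+$. Then
\[
1-\kappa\le\|\TT^uZ\|_1=1-2\Tr(\one-P)\TT^uZ_+-2\Tr P\,\TT^uZ_- .
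\]
So $\Tr P\TT^u\sigma_+\approx1$ and $\Tr P\TT^u\sigma_-\approx0$.

Let $\tilde E$ be the encoding of the splitting at $r_1$, with its state on $\V_\ell$ replaced by $\tau_-$. Since $D_{r_1}\tilde E\approx\id$, the pair $\tilde E,D_{r_2}$ stores $\B$ for time $u$. Put $y=\Delta_{r_2}(e_{oo})P\Delta_{r_2}(e_{oo})$. By (\ref{cov}),
\[
\Tr y\TT^u\sigma_+\approx\Tr P\TT^u\sigma_+\approx1,\qquad
\Tr y\TT^u\tilde E(\one)\approx\Tr P\TT^u\sigma_-\approx0 .
\]
By Lemma \ref{codes}.2, $\B\oplus\C$ is stored.

\emph{Decoherence, $\ell\ne\ell'$.} By its singular value decomposition, $Z$ is a convex combination of operators $|\psi\rangle\langle\phi|$ with unit vectors $\psi=e_o\otimes v_\ell$ and $\phi=e_{o'}\otimes v_{\ell'}$. One of them satisfies $\|\TT^u(|\psi\rangle\langle\phi|)\|_1\ge1-\kappa$. So, with $W$ a Stinespring isometry of $\TT^u$, there is a contraction $U$ on $\Hh$ with
\[
\langle W\phi,UW\psi\rangle\ge1-\kappa .
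\]
Choose unit vectors $v_k\in\V_k$ for the other blocks. Define an isometry $I:\C^n\to\Hh$ by $Ie_i=e_i\otimes v_k$ for $i$ in block $k$. Write $\Delta_{r_2}(b)=V^\dag(b\otimes\one)V$ with an isometry $V:\Hh\to\bigoplus\C^{m_k}\otimes\K_k$.

The isometry $A=VWI$ satisfies $A^\dag(b\otimes\one)A=I^\dag\Delta_{r_1}(b)I\approx b$. By (\ref{rigid}), $(b\otimes\one)A\approx Ab$. Applying this to matrix units gives vectors $\zeta_k$, of norm $\approx1$, with $Ae_i\approx e_i\otimes\zeta_k$ for all $i$ in block $k$. The contraction
\[
U_0=(\langle e_{o'}|\otimes\one)\,VUV^\dag\,(|e_o\rangle\otimes\one):\ \K_\ell\to\K_{\ell'}
\]
satisfies $\langle\zeta_{\ell'},U_0\zeta_\ell\rangle\approx\langle W\phi,UW\psi\rangle\approx1$. Hence $U_0\zeta_\ell\approx\zeta_{\ell'}$.

Let $V'$ be $V$ followed by $\one\otimes U_0$ on the $\ell$-th summand. It is a contraction into a space in which the blocks $\ell$ and $\ell'$ share the factor $\K_{\ell'}$. Moreover $V'WIe_i\approx e_i\otimes\zeta_{\ell'}$ for $i$ in either block. Let $\B'$ be the algebra with these two blocks merged. The maps $b'\mapsto Ib'I^\dag$ and $b\mapsto V'^\dag(b\otimes\one)V'$ on $\B'$ satisfy the conditions of Lemma \ref{codes}.1. So $\B'$ is stored.

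\emph{Step 3: Conclusion.} Keep $r=Ku$. For a state $\rho$ let $X=\TT^{r}(\rho-ED\TT^s\rho)$. Then
\[
D_rX=(\id-D\TT^sE)D\TT^s\rho\approx0,
\]
and $X\approx R_rXR_r$ by (\ref{decay}). With $o(i)$ the first index in the block of $i$,
\[
R_rXR_r=\sum_{i,k}\pi_r(e_{i\,o(i)})\,Y_{ik}\,\pi_r(e_{o(k)\,k}),\qquad
Y_{ik}=\pi_r(e_{o(i)\,i})\,X\,\pi_r(e_{k\,o(k)}).
\]
For $i,k$ in different blocks $\Tr Y_{ik}=0$. In the same block $\Tr Y_{ik}\approx\Tr e_{ki}D_rX\approx0$. After a correction of size $[\delta]$, each $Y_{ik}$ is therefore a bounded multiple of an operator as in Step 2. Now (\ref{cov}) and (\ref{corner}) give $\TT^{2Ku}X\approx0$, which is the assertion.
\end{proof}

\subsection{Assembling the splittings}\label{assemble}

\begin{proof}[Proof of Theorem \ref{main}]
Let $K=\lceil(\nu/\eps)^{C'}\rceil$ and $\delta=1/K$, with $C'$ so large that the errors $[\delta]$ below are at most $\eps$. Choose $C$ so that $M\ge12K^2$.

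There are finitely many algebras of size $\nu$, so one of them, $\B$, realizes the supremum $t_\nu$. By Proposition \ref{reduce}, it is stored with error $[\delta]$ for each time $t<t_\nu/K^2$. If $\nu=2N-1$, then $\B=M_N$, and Lemma \ref{auto} shows that $\TT^t$ is close to an automorphism. This is the assertion for the trivial splitting.

Otherwise put $u=2t_{\nu+1}$ and $s=3Ku$. Since $I_\nu$ is not empty, $t_\nu>M^2t_{\nu+1}$. So the interval $[2s,\,t_\nu/K^2)$ contains both $I_\nu$ and $[2s,4s]$. Let $E,D$ store $\B$ for time $s$ with error $[\delta]$, and put $E_1=\TT^sE$ and $D_1=D\TT^s$. Proposition \ref{exhaust} gives $\TT^s\approx E_1D_1$. Hence for $t\ge2s$,
\[
\TT^t\approx E_1\Lambda_tD_1,\qquad\Lambda_t=D_1\TT^{t-2s}E_1 .
\]
Let also $t<t_\nu/K^2$, and let $\tilde E,\tilde D$ store $\B$ for time $t$ with error $[\delta]$. Then $(\tilde DE_1)\Lambda_t(D_1\tilde E)\approx\id$. By Lemma \ref{auto}, $\Lambda_t\approx\beta_t$ for an automorphism $\beta_t$. In particular $D_1E_1\approx\beta_{2s}$.

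Apply Lemma \ref{round} to $E_1\beta_{2s}^{-1}$ and $D_1$. It gives a splitting $E',D'$, independent of $t$, with
\[
\TT^t\approx E'\alpha_tD',\qquad\alpha_t=\beta_{2s}\beta_t .
\]

In continuous time, $\alpha_t$ stays within $[\delta]$ of the norm continuous family $D'\TT^tE'$. Automorphisms with different permutations of the blocks have distance $2$. So the permutation does not depend on $t$. Since $\alpha_{4s}\approx\alpha_{2s}^2$, it is trivial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{limit}]
Assume (1). An algebra of size $2k$ has $n\ge k$, and storing it stores $\C^k$. So $t_{2k}<\infty$, or else $N$ is finite and $t_{2N}=0$. In either case some $\nu$ satisfies $t_{\nu+1}<t_\nu=\infty$. By Theorem \ref{main}, the distance of $\TT^t$ from the split channels of size $\nu$ tends to zero.

We use the uniform ergodic theorem \cite{YK}. If a power of a contraction $T$ has distance less than one from a compact operator, then $T^j=\sum_i\lambda_i^jP_i+Q^j$. Here the sum is finite, $|\lambda_i|=1$, the $P_i$ are projections of finite rank which annihilate each other and $Q$, and $\|Q^j\|\to0$. Take $T=\TT^1$ and $P=\sum P_i$. Then $P$ is the norm limit of $\TT^{s_j}$ for some $s_j\to\infty$, it commutes with the semigroup, and $\|\TT^t(\id-P)\|\to0$.

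Along a subsequence, $P=\lim E_j\alpha_jD_j$ with splittings having a common algebra. The differences $E_j-PE_j\alpha_j^{-1}$ and $D_j-\alpha_j^{-1}D_jP$ tend to zero, and $P$ has finite rank. So a further subsequence converges in norm. In the limit $P=E\alpha D$ and $DE=\id$. From $P^2=P$ we get $\alpha=\id$. By Lemma \ref{round} with $\delta=0$, the maps $E,D$ belong to a splitting.

The channel $\alpha_t=D\TT^tE$ has the inverse $\lim_j D\TT^{s_j-t}E$, which is a channel. So it is an automorphism, by Lemma \ref{auto}. Since $\TT^tP=E\alpha_tD$, we obtain (2).

The stationary states are the $E(b)$ with $b$ a density matrix in the $*$-subalgebra fixed by all $\alpha_t$. Now $E(b)=(b\otimes\one)\tau$, and $\tau=\bigoplus\one\otimes\tau_\ell$ commutes with $\B\otimes\one$. Decomposing $\Rr$ under the fixed subalgebra gives the stated form.

Conversely, assume (2). Let $\tilde E,\tilde D$ store $\C^k$ with error $\delta_k$ for a large time $t$. Then $\tilde DE\alpha_tD\tilde E$ is at distance less than one from the identity, hence invertible. So $k\le\dim\B$, and (1) holds for every larger $k$.
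\end{proof}

\section{Relaxation times and optimality}

In this section $N<\infty$, and $[\delta]$ stands for a bound $N^C\delta^c$.

\subsection{Locating the windows}

\begin{lem}\textbf{Eigenvalues near a split channel.}\label{eig}
If $\|\Phi-E\alpha D\|\le\eps$ for a split channel $E\alpha D$, then each eigenvalue $\mu$ of the channel $\Phi$ satisfies $|\mu|(1-|\mu|)\le2\eps$.
\end{lem}
\begin{proof}
Let $\Phi X=\mu X$ with $\|X\|_1=1$. Then $\|E\alpha DX-\mu X\|_1\le\eps$, so $|\mu|\le\|DX\|_1+\eps$. Applying $D$ gives $(1-|\mu|)\|DX\|_1\le\eps$. The two inequalities imply the claim.
\end{proof}

\begin{lem}\textbf{Slow modes can be recovered.}\label{slow}
Let $\Ss$ be an invariant subspace of a channel $\Phi$, on which all eigenvalues have modulus at least $1-\delta$. Then there is a channel $R$ with $\|R\Phi X-X\|_1\le[\delta]\,\|X\|_1$ for all $X\in\Ss$.
\end{lem}
\begin{proof}
For $X$ supported on the range of $\omega\ge0$, put
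\[
|X|_\omega=\|\omega^{-1/4}X\omega^{-1/4}\|_2=\|\omega^{-1/2}X\omega^{-1/2}\|_\omega .
\]
Lemma \ref{petz} gives $|\Phi X|_{\Phi\omega}\le|X|_\omega$. By operator monotonicity of the square root, $\omega'\le a\omega$ implies $|X|_\omega\le a^{1/2}|X|_{\omega'}$.

Let $q=1-\delta$ and $\sigma=\delta\sum_{k\ge0}q^k\Phi^k(\one)$. This operator is invertible and has trace $N$. Moreover $\sigma'=\Phi\sigma\le\sigma/q$. So
\[
q^{1/2}|\Phi X|_\sigma\le|\Phi X|_{\sigma'}\le|X|_\sigma .
\]
Let $d=\dim\Ss\le N^2$. For the Hilbert norm $|\cdot|_\sigma$ on $\Ss$, the singular values of $\Phi$ are at most $q^{-1/2}$, and their product is at least $q^d$. Hence
\begin{equation}\label{lower}
|\Phi X|_\sigma\ge q^{2N^2}|X|_\sigma\qquad(X\in\Ss).
\end{equation}

Next, $\sum_k\delta q^k\Tr\sigma^{-1}\Phi^k(\one)=N$. The indices $k\le1/(N^2\delta)$ carry total weight at least $1-e^{-1/N^2}\ge1/(2N^2)$. So one of them satisfies $\Phi^k(\one)\le2N^3\sigma$. With (\ref{lower}) and $\delta\le\frac12$ we get, for $X\in\Ss$,
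\[
|X|_\sigma\le16\,|\Phi^kX|_\sigma\le16(2N^3)^{1/2}|\Phi^kX|_{\Phi^k(\one)}\le16(2N^3)^{1/2}\|X\|_2 .
\]
Therefore
\[
|X|_\sigma^2-|\Phi X|_{\sigma'}^2\le(1-q^{4N^2+1})|X|_\sigma^2\le[\delta]\,\|X\|_1^2 .
\]
By Lemma \ref{petz} the assertion holds for $R(Y)=\sigma^{1/2}\Phi^\dag(\sigma'^{-1/2}Y\sigma'^{-1/2})\sigma^{1/2}$, completed to a channel outside the range of $\sigma'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spectral}]
Let $0<t_\nu<\infty$. Let $K$ be a sufficiently large fixed power of $N$, and put $\delta=1/K$ and $Q=8K^2$.

First suppose that time is continuous, or that $t_\nu\ge4K^2$. Choose a time $t$ between $t_\nu/(4K^2)$ and $t_\nu/(2K^2)$. By Proposition \ref{reduce}, some $E,D$ store an algebra of size $\nu$ for time $t$ with error $[\delta]$. Assume that no relaxation time lies in $[t/Q^2,Q^2t]$. Let $\Ss$ be spanned by the generalized eigenvectors with relaxation times above $Q^2t$.

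If $\Ss$ is not the whole matrix space, choose a time $u$ between $t/(2N^2)$ and $t/N^2$. This is possible in discrete time too, since then $t>Q^2$. On the quotient by $\Ss$, of dimension $d\le N^2$, the map $\TT^u$ is a contraction for the quotient norm. Its eigenvalues there have modulus at most $\beta=\exp(-Q^2/(2N^2))$. By the Cayley--Hamilton theorem, its $d$-th power has norm at most $(1+\beta)^d-1\le[\delta]$. In either case $\TT^tE(b)$ is within $[\delta]$ of $\Ss$.

Apply Lemma \ref{slow} to $\Phi=\TT^{Qt}$, whose eigenvalues on $\Ss$ have modulus at least $1-1/Q$. It gives
\[
DR\,\TT^{(Q+1)t}E\approx D\TT^tE\approx\id .
\]
So the algebra is stored with error at most $\delta_\nu$ for the time $(Q+1)t>t_\nu$, a contradiction. Hence some relaxation time lies within a power of $N$ of $t_\nu$.

Now let time be discrete and $t_\nu<4K^2$. If all relaxation times exceeded $Q^2$, Lemma \ref{slow} would apply to $\TT^Q$ on the whole matrix space. Then $t_\nu\ge t_{2N-1}\ge Q$, again a contradiction.

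Conversely, let $\theta$ be a finite relaxation time. Apart from eigenvalues $|\lambda|<1/e$ in discrete time, there is a time $t\in[\theta,2\theta]$ at which $\TT^t$ has an eigenvalue with $e^{-2}\le|\mu|\le e^{-1}$. Then $|\mu|(1-|\mu|)>1/10$. By Lemma \ref{eig}, $t$ lies in one of the windows for $\eps=1/20$.

In the remaining case $\theta=1$, and $\TT^1$ is not within $1/20$ of a unitary channel. So $1\notin I_{2N-1}$, and $1\le t_{2N-1}\le N^C$.

Item (1) follows at once. After enlarging $C$, an interval as in item (2) meets no window. It therefore lies in a single $I_\nu$, and Theorem \ref{main} applies.
\end{proof}

\subsection{Examples}

\begin{proof}[Proof of Theorem \ref{optimal}]
(1) Take the Lindblad generator with jump operators $\sqrt{a_j}\,|j\rangle\langle j|$ and $\sqrt{b_j}\,|1\rangle\langle j|$, for $2\le j\le N$. It has the eigenmatrices $|j\rangle\langle j|-|1\rangle\langle1|$ and $|j\rangle\langle1|$, with eigenvalues $-b_j$ and $-(a_j+b_j)/2$. Let the $b_j$ be the $N-1$ smallest of the numbers $1/\theta_k$, and choose $a_j\ge0$ to produce the others. For discrete time, restrict to integer $t$.

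The function $e^{-x}(1-e^{-x})/x$ is decreasing and exceeds $1/5$ at $x=1$. So for $10\eps\le x=t/\theta_k\le1$, the eigenvalue $\mu=e^{-x}$ satisfies $\mu(1-\mu)>2\eps$. Now use Lemma \ref{eig}.

(2) Take the jump operators $|j-1\rangle\langle j|$, $2\le j\le N$. The generator has the eigenvalues $0$, $-\frac12$ and $-1$. The populations move down at the jumps of a Poisson process of rate one. As $N\to\infty$, the images of $|1\rangle\langle1|$ and $|N\rangle\langle N|$ under $\TT^{N/2}$ have distance $2-o(1)$. The image of the whole state space under $\TT^{2N}$ has diameter $o(1)$.

Let $G$ be split, with $\|\TT^{N/2}-G\|\le\eps$. Then $\|\TT^{2N}-G^4\|\le4\eps$. The channels $G$ and $G^4$ map the state space onto the same set. Its diameter is at least $2-2\eps-o(1)$ and at most $8\eps+o(1)$. So $\eps\ge\frac15-o(1)$.
\end{proof}

\section{Conclusion and remarks}

The decomposition of \cite{BN} describes a quantum dynamical semigroup during almost its whole history. Between two windows, Decay, Dissipation, Dephasing and Decoherence have done their work to the given accuracy, and only Oscillation goes on. Passing from one such regime to the next lowers the size of the surviving algebra. A system with $N$ levels can lose $N-1$ coherences and $N-1$ classical distinctions. This is why its relaxation rates occupy at most $2N-2$ scales.

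The number of windows is optimal, and so is the order of their total logarithmic length for $\eps\le1/(20N)$. For fixed small $\eps$ a gap remains: the largest possible length lies between a constant times $N$ and a constant times $N\log N$. We expect the lower order to be correct, but we have not proved it. The exponent $C$ has not been optimized. Complete positivity is used throughout, and the corresponding question for merely positive semigroups is left open.

\begin{thebibliography}{99}\small
\bibitem{BN} B. Baumgartner, H. Narnhofer, The structures of state space concerning quantum dynamical semigroups, Rev. Math. Phys. 24 (2012) 1250001.
\bibitem{WP} M. M. Wolf, D. P\'erez-Garc\'ia, The inverse eigenvalue problem for quantum channels, arXiv:1005.4545.
\bibitem{BNPV} R. Blume-Kohout, H. K. Ng, D. Poulin, L. Viola, Information-preserving structures: A general framework for quantum zero-error information, Phys. Rev. A 82 (2010) 062306.
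\bibitem{AFK} D. Amato, P. Facchi, A. Konderak, Asymptotics of quantum channels, arXiv:2210.17513.
\bibitem{CP} R. Carbone, Y. Pautrat, Irreducible decompositions and stationary states of quantum channels, Rep. Math. Phys. 77 (2016) 293.
\bibitem{SRW} O. Szehr, D. Reeb, M. M. Wolf, Spectral convergence bounds for classical and quantum Markov processes, Commun. Math. Phys. 333 (2015) 565.
\bibitem{FW} M. I. Freidlin, A. D. Wentzell, \emph{Random Perturbations of Dynamical Systems}, Springer, 1984.
\bibitem{CWSC} M. Coderch, A. S. Willsky, S. S. Sastry, D. A. Castanon, Hierarchical aggregation of singularly perturbed finite state Markov processes, Stochastics 8 (1983) 259.
\bibitem{MGLG} K. Macieszczak, M. Gu\c{t}\u{a}, I. Lesanovsky, J. P. Garrahan, Towards a theory of metastability in open quantum dynamics, Phys. Rev. Lett. 116 (2016) 240404.
\bibitem{K} A. Kitaev, Almost-idempotent quantum channels and approximate $C^*$-algebras, arXiv:2405.02434.
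\bibitem{LLR} H.-E. Li, L. Lin, M. Ragone, Quantum Markov state models for metastable dynamics, arXiv:2609.40214.
\bibitem{SS} R. Salzmann, S. Singh, Transmitting algebras through quantum channels, arXiv:2609.40054.
\bibitem{AC} L. Accardi, C. Cecchini, Conditional expectations in von Neumann algebras and a theorem of Takesaki, J. Funct. Anal. 45 (1982) 245.
\bibitem{P} D. Petz, Sufficiency of channels over von Neumann algebras, Quart. J. Math. 39 (1988) 97.
\bibitem{CS} S. Cree, J. Sorce, Approximate Petz recovery from the geometry of density operators, Commun. Math. Phys. 392 (2022) 907.
\bibitem{JR} S. Jaques, M. Rahaman, Spectral properties of tensor products of channels, J. Math. Anal. Appl. 465 (2018) 1134.
\bibitem{YK} K. Yosida, S. Kakutani, Operator-theoretical treatment of Markoff's process and mean ergodic theorem, Ann. of Math. 42 (1941) 188.
\end{thebibliography}

\end{document}
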